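\documentclass{amsart}

\title[String Topology and Elliptic Manifolds]{Generalized String Topology, Koszul Duality and Elliptic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{eucal, amssymb, mathrsfs, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mod}{\operatorname{Mod}}
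\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\begin{abstract}
Royer identified the generalized string topology functor $X \mapsto X^{-TM}$ of a closed manifold $M$ with a derived Koszul duality functor. We extend this identification to the functor $X \mapsto (X \times_M N)^{-TN}$ attached to any map $N \to M$ of closed manifolds, and for simply connected $M$ we determine when it is a duality. It is fully faithful on bounded below parametrized spectra exactly when, over every field, the class of a constant loop survives in the Hochschild cohomology of the open string algebra of $N$. If $M$ is elliptic, for instance homogeneous, it is an equivalence onto bounded below modules for every $N$. Conversely, duality for the diagonal in $M \times M$ forces $M$ to be elliptic. These results answer, for the natural comparison map, a question of Blumberg, Cohen and Teleman.
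\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Generalized String Topology}
The loop product of Chas and Sullivan \cite{cs99} on a closed connected manifold $M^d$ is realized by the Cohen-Jones ring spectrum $LM^{-TM}$ \cite{cj02}. Gruher and Salvatore \cite{gs08} replaced $LM$ by other spaces over $M$, and Royer \cite{roy13} organized their construction into a functor $X \mapsto X^{-TM}$ with values in modules over $M^{-TM} \simeq \bbD M$. The main theorem of that paper \cite[1.6, 8.4]{roy13} identifies this functor with
\begin{equation*}
(-) \wedge_{\Sigma^\infty_+ \Omega M} S^{-TM} \colon \Mod_{\Sigma^\infty_+ \Omega M} \to \Mod_{\bbD M}.
\end{equation*}
The formula does not say how much of $X$ can be recovered from $X^{-TM}$. It also concerns only one of the many boundary conditions of open string topology. We treat all of them at once, and decide when the resulting functors lose no information.

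By a \emph{brane} we mean a map $f \colon N \to M$ from a nonempty closed connected smooth manifold. We require neither that $N$ be orientable nor that $f$ be an embedding. Write $F_N$ for the homotopy fiber of $f$, and $\cP_{N,N}$ for the space $N \times_M N$ of paths in $M$ with ends on $N$. Let $\cS_{/M} \simeq \Mod_{\Sigma^\infty_+ \Omega M}$ be the $\infty$-category of spectra parametrized by $M$. We start from the following formal extension of Royer's theorem, in which the ring $B_N$ is the spectral form of the open string algebra of \cite{bct09}.

\begin{thm}\label{thm:formula}
There is an $A_\infty$-ring $B_N \simeq \cP_{N,N}^{-TN}$ and a colimit-preserving functor $\Gamma_N \colon \cS_{/M} \to \Mod_{B_N}$ which sends the fiberwise suspension spectrum of $X \to M$ to $(X \times_M N)^{-TN}$. There is a natural equivalence
\begin{equation*}
\Gamma_N \simeq (-) \wedge_{\Sigma^\infty_+ \Omega M} F_N^{-TN}.
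\end{equation*}
For the identity brane, $\Gamma_M$ is the generalized string topology functor of \cite{roy13}.
\end{thm}

\subsection{Derived Koszul Duality}
A superscript $+$ will indicate the full subcategory of bounded below objects. In particular, $\cS^+_{/M}$ contains the suspension spectrum of every space over $M$. For the identity brane we have the following variant of results of Dwyer, Greenlees and Iyengar \cite{dgi06} and Blumberg and Mandell \cite{bm11}. It is probably known to experts, and we include a proof because we need it later.

\begin{thm}\label{thm:identity}
The functor $\Gamma_M \colon \cS^+_{/M} \to \Mod^+_{\bbD M}$ is an equivalence if and only if $M$ is simply connected.
\end{thm}

For a general brane, $B_N$ typically has homology in negative degrees and in arbitrarily large positive degrees. The convergence arguments behind Theorem \ref{thm:identity} then break down, and we will see that its conclusion can fail.

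\subsection{The Closed-Open Map}
Let $M$ be simply connected and let $k$ be a field. Blumberg, Cohen and Teleman \cite{bct09} asked for which submanifolds $N$ the Hochschild cohomology of $k \wedge B_N$ is isomorphic to the loop homology algebra of $M$. Following Shamir \cite{sha13}, we take this as a question about the natural \emph{closed-open map}
\begin{equation*}
\varphi_N \colon H_{*+d}(LM;k) \cong HH^{-*}(C_*(\Omega M;k)) \to HH^{-*}(k \wedge B_N).
\end{equation*}
Positive answers are announced in \cite{bct09} for null-homotopic inclusions and for iterated inclusions of fibers of fibrations. Shamir proved that $\varphi_N$ is an isomorphism for all oriented $N$, provided $H_*(\Omega M;k)$ is polynomial on finitely many even generators and loop homology surjects onto it. This covers $SU(n)$, and all simply connected compact Lie groups when $k = \bbQ$. Over the sphere spectrum, Blumberg and Mandell \cite{bm18} treated $N = M$, together with the $E_2$-structures.

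Call $N$ \emph{$k$-Koszul} if the trivial $C_*(\Omega M;k)$-module $k$ lies in the thick subcategory generated by $C_*(F_N;k)$. Our next result shows that one class is the complete obstruction, both to duality and to a positive answer to the question.

\begin{thm}\label{thm:criterion}
Let $M$ be simply connected, $N \to M$ a brane and $k$ a field. The following are equivalent.
\begin{enumerate}
\item The brane $N$ is $k$-Koszul.
\item The $k$-linear form of $\Gamma_N$ is fully faithful on bounded below objects.
\item The map $C_*(\Omega M;k) \to \End_{k \wedge B_N}(k \wedge F_N^{-TN})$ is an equivalence.
\item The map $\varphi_N$ is an isomorphism.
\item The class of a point in $H_0(LM;k)$ has nonzero image under $\varphi_N$.
\end{enumerate}
Moreover, $\Gamma_N$ is fully faithful on $\cS^+_{/M}$ if and only if these conditions hold for every field. In that case $THH^*(B_N)$ is equivalent as an $E_2$-ring to $THH^*(\Sigma^\infty_+ \Omega M)$, whose underlying spectrum is $LM^{-TM}$.
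\end{thm}

The implications down the list follow ideas of \cite{bct09, sha13}. The new implication is from (5) to (1). It is analogous to the split-generation criteria for Fukaya categories \cite{abo10, afooo}.

\subsection{Elliptic Manifolds and the Duality Theorem}
A simply connected closed manifold $M$ is \emph{$k$-elliptic} if $\sum_{i \leq n} \dim H_i(\Omega M;k)$ is bounded by a polynomial in $n$. It is \emph{elliptic} if it is $k$-elliptic for every field $k$. Simply connected homogeneous spaces of compact Lie groups are elliptic \cite[3.2]{fht93}. Ellipticity turns out to be the exact condition for the obstruction above to vanish universally.

\begin{thm}\label{thm:field}
Let $M$ be simply connected and $k$ a field. The following are equivalent.
\begin{enumerate}
\item The manifold $M$ is $k$-elliptic.
\item For all $n \geq 1$, every brane in $M^n$ is $k$-Koszul.
\item The diagonal $M \subset M \times M$ is $k$-Koszul.
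\end{enumerate}
In characteristic zero they are also equivalent to:
\begin{enumerate}
\item[(4)] Every map from an odd-dimensional sphere to $M$ is $k$-Koszul.
\end{enumerate}
\end{thm}

Our main result holds over the sphere spectrum, and also identifies the essential image. Note that the ring attached to the diagonal brane is $LM^{-TM}$.

\begin{thm}\label{thm:main}
Let $M$ be a simply connected closed manifold. The following are equivalent.
\begin{enumerate}
\item The manifold $M$ is elliptic.
\item For all $n \geq 1$ and every brane $N \to M^n$, generalized string topology along $N$ is an equivalence of $\infty$-categories
\begin{equation*}
\Gamma_N \colon \cS^+_{/M^n} \simeq \Mod^+_{B_N}.
\end{equation*}
\item The functor $\cS^+_{/M \times M} \to \Mod^+_{LM^{-TM}}$ attached to the diagonal is fully faithful.
\end{enumerate}
\end{thm}

Thus on an elliptic manifold any single brane recovers the fiberwise stable homotopy theory of spaces over $M$, as well as the $E_2$-ring $LM^{-TM}$. Applied to the diagonal, the theorems give $THH^*(LM^{-TM}) \simeq LM^{-TM} \wedge LM^{-TM}$ for all elliptic $M$.

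\subsection{Further Directions}
We leave three questions open. In positive characteristic, we do not know whether a manifold which is not $k$-elliptic must itself receive a brane which is not $k$-Koszul, since our example lies in $M \times M$. We do not know whether full faithfulness of $\Gamma_N$ implies essential surjectivity when $M$ is not elliptic. Finally, when $\varphi_N$ is not an isomorphism, we do not exclude an accidental isomorphism between its source and target.

\subsection{Notation}
All constructions are derived, except those on graded modules in Section \ref{sec:diagonal}. The letter $k$ stands for $\bbS$, $\bbZ$ or a field, and we identify rings with their Eilenberg-Mac Lane spectra. We write $\Hom$ for $k$-linear mapping spectra, and $\thick(P)$ and $\loc(P)$ for the thick and localizing subcategories generated by $P$. Base manifolds are closed and connected, $x$ is a basepoint, and $q$ is any map to a point. Gradings are homological.

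\section{Preliminaries}
\subsection{Parametrized Spectra}
For a space $X$, let $\cS^k_{/X} = \Fun(X, \Mod_k)$, with constant object $k_X$. A map $f$ of spaces induces functors $f_! \dashv f^* \dashv f_*$, and $f_!$ satisfies base change and the projection formula \cite{ms06, abg18}. If $X$ is connected, then $x_!k$ is a compact generator with endomorphism ring $k \wedge \Sigma^\infty_+ \Omega X$. It corepresents the fiber $E \mapsto E_x$.

Given $f \colon N \to X$, a CW structure on $N$ builds $f_!k_N$ from one copy of $\Sigma^i x_!k$ for each $i$-cell. In particular $f_!k_N$ is compact when $N$ is a closed manifold. We will use parametrized Atiyah duality in the following form.

\begin{prop}[{\cite[\S18.6]{ms06}}]\label{prop:atiyah}
For a closed smooth manifold $N$ and $E \in \cS_{/N}$, there is a natural equivalence $q_*E \simeq q_!(E \wedge S^{-TN})$. For $E = \bbS_N$ it carries the unit of $\bbD N$ to the Pontrjagin-Thom class in $\pi_0 N^{-TN}$.
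\end{prop}

If $M^d$ is simply connected and $k$ is $\bbZ$ or a field, it follows that $q_* \simeq \Sigma^{-d} q_!$ on $\cS^k_{/M}$.

All endofunctors below are $k$-linear and colimit-preserving. Such an endofunctor $T$ of $\cS^k_{/M}$ is the same thing as the functor $y \mapsto T(y_!k)$ on $M$, so that
\begin{equation}\label{eq:nat}
\Hom(T,T') \simeq \lim_{y \in M} \Hom(T y_!k, T' y_!k).
\end{equation}
Endofunctors are thereby equivalent to \emph{kernels} $W \in \cS^k_{/M \times M}$, by the rule $T_W(E) = \mathrm{pr}_{1!}(W \otimes \mathrm{pr}_2^* E)$. One has
\begin{equation}\label{eq:kernels}
T_{\Delta_! k_M} \simeq \id, \qquad T_{k_{M \times M}} \simeq q^* q_!, \qquad q_! T_W(k_M) \simeq q_! W.
\end{equation}
The Hochschild cohomology of $k \wedge \Sigma^\infty_+ \Omega M$ is $\End(\id) \simeq q_* \Delta^* \Delta_! k_M$. By Proposition \ref{prop:atiyah} this is $k \wedge LM^{-TM}$. Over a field, the product on it is the loop product \cite{mal11}.

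\subsection{Derived Morita Theory}\label{sec:morita}
We recall the formalism of Dwyer and Greenlees \cite{dg02}. Let $P \in \cS^k_{/M}$ be compact, and put $B = \End(P)$. The functor $\Gamma = \Hom(P,-)$ to right $B$-modules has a fully faithful left adjoint $j$ with image $\loc(P)$, and a fully faithful right adjoint $\Psi$.

An object is \emph{acyclic} if $\Gamma$ annihilates it. Let $Q$ be the cofiber of the counit $j\Gamma \to \id$. It is the localization onto the acyclic objects, it preserves colimits, and its kernel is $\loc(P)$. A compact object lies in $\loc(P)$ if and only if it lies in $\thick(P)$ \cite[2.2]{nee92}.

An object $E$ is \emph{complete} if $\Hom(E',E) = 0$ for all acyclic $E'$, or equivalently if $E \simeq \Psi\Gamma E$. In that case
\begin{equation*}
\Hom(E',E) \to \Hom_B(\Gamma E', \Gamma E)
\end{equation*}
is an equivalence for all $E'$. Conversely, $E$ is complete if this map is an equivalence for the generator $E' = x_!k$.

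An endofunctor $T$ of $\cS^k_{/M}$ induces the endofunctor $\rho T = \Gamma T j$ of $\Mod_B$. The operation $\rho$ has left adjoint $\lambda U = jU\Gamma$, and $\rho\lambda \simeq \id$. Writing $\bar T$ for the cofiber of $\lambda\rho T \to T$, we get $\rho \bar T = 0$ and a fiber sequence
\begin{equation}\label{eq:rho}
\Hom(\bar T, T') \to \Hom(T,T') \to \Hom(\rho T, \rho T').
\end{equation}
For $T = T' = \id$ we have $\bar T = Q$, and the second map is the restriction map from $\End(\id)$ to the Hochschild cohomology of $B$.

\subsection{Loop Space Homology}
Let $M$ be simply connected and $k$ a field. Then $H = H_*(\Omega M;k)$ is a connected cocommutative Hopf algebra of finite type. We use the basic theory of \cite{mm65}. Such an algebra is free as a left or right module over any sub Hopf algebra. Its quotient Hopf algebras $\pi \colon H \to H/\!/K$ correspond to its normal sub Hopf algebras
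\begin{equation*}
K = \{y \mid (1 \otimes \pi)\Delta y = y \otimes 1\},
\end{equation*}
and these are stable under the adjoint action. For $k = \bbQ$, the algebra $H$ is the enveloping algebra of $\fg = \pi_*(\Omega M) \otimes \bbQ$.

The deeper input is due to F\'elix, Halperin, Lemaire and Thomas.

\begin{thm}\label{thm:fht}
Let $M$ be a simply connected closed manifold.
\begin{enumerate}
\item If $M$ is $\bbF_p$-elliptic, then $H_*(\Omega M;\bbF_p)$ is a finitely generated free module over a central polynomial subalgebra $\bbF_p[z_1, \dots, z_r]$.
\item If $M$ is $\bbQ$-elliptic, then $\fg$ is finite-dimensional. Otherwise there are $\alpha, \beta \in \fg$, with $\alpha$ of even degree, such that $(\ad \alpha)^n \beta \neq 0$ for all $n$.
\end{enumerate}
\end{thm}

Part (1) combines the depth theorem of \cite{fhlt89} with \cite[Theorems B and C]{fht91}; see \cite[\S4]{jm14} for a summary. For (2) see \cite{fht82} and \cite[\S33]{fht01}.

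\section{Generalized String Topology Along a Brane}

\begin{const}
Given a brane $f \colon N \to M$, apply Section \ref{sec:morita} to $P = f_!k_N$. Denote the resulting functors by $j_N$, $\Gamma_N$, $\Psi_N$, $Q_N$ and $\rho_N$. We speak of $N$-acyclic and $N$-complete objects. On underlying spectra, $\Gamma_N = q_* f^*$ for every $k$.

Put $B_N = \End(f_!\bbS_N)$. By compactness, $\End(f_!k_N) \simeq k \wedge B_N$. The closed-open map $\varphi_N$ is the map that $\rho_N$ induces on $\pi_*\End(\id)$. For any of our rings $k$, we call $N$ \emph{$k$-Koszul} if $k_M \in \thick(f_!k_N)$.
\end{const}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
For $g \colon X \to M$, base change and Proposition \ref{prop:atiyah} give $\Gamma_N(g_!\bbS_X) \simeq (X \times_M N)^{-TN}$. Taking $X = N$ identifies $B_N$, and taking $X$ to be a point gives $\Gamma_N(x_!\bbS) \simeq F_N^{-TN}$. Composition defines a natural map
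\begin{equation*}
E_x \wedge_{\Sigma^\infty_+ \Omega M} \Gamma_N(x_!\bbS) \to \Gamma_N E.
\end{equation*}
Both sides preserve colimits, and the map is an equivalence on the generator $x_!\bbS$. It is therefore an equivalence.

Royer's functor, extended to $\cS_{/M}$ as in \cite[\S6.1]{roy13}, is a lift of $E \mapsto q_!(E \wedge S^{-TM})$ to $M^{-TM}$-modules. It sends $\bbS_M$ to the free module, and the unit of $M^{-TM}$ is the Pontrjagin-Thom class. By Proposition \ref{prop:atiyah} the underlying functor is corepresented by $\bbS_M$. By the Yoneda lemma, the lift is then obtained from $\Gamma_M$ by restriction along a ring map $\theta \colon M^{-TM} \to B_M$. Acting on the unit gives a left inverse to $\theta$, and this left inverse is the equivalence of Proposition \ref{prop:atiyah}. Hence $\theta$ is an equivalence.
\end{proof}

\begin{lemma}\label{lem:koszul}
A brane $N$ is $k$-Koszul if and only if $Q_N k_M = 0$, if and only if $\Gamma_M Q_N k_M = 0$. For a field $k$ this depends only on the characteristic. A brane is $\bbZ$-Koszul if and only if it is $k$-Koszul for all prime fields $k$.
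\begin{proof}
The first statement holds because $k_M$ is compact and
\begin{equation*}
\Gamma_M Q_N k_M = \Hom(k_M, Q_N k_M) \simeq \End(Q_N k_M).
\end{equation*}
Smash the cofiber sequence $j_N\Gamma_N \bbS_M \to \bbS_M \to Q_N\bbS_M$ with $k$. The first term lands in $\loc(f_!k_N)$ and the last remains acyclic, so $Q_N k_M \simeq k \wedge Q_N\bbS_M$. The other statements follow, since a complex of abelian groups vanishes if its derived tensor products with all prime fields do.
\end{proof}
\end{lemma}

\section{Derived Koszul Duality}

This section treats the identity brane, on which the later arguments rest.

\begin{lemma}\label{lem:postnikov}
Let $M$ be simply connected and $E, E' \in \cS^k_{/M}$, with $E$ bounded below. Suppose either that $k$ is a field and $\Gamma_M E' = 0$, or that $k = \bbS$ and $\bbZ \wedge \Gamma_M E' = 0$. Then $\Hom(E',E) = 0$.
\begin{proof}
The object $E$ is the limit of its fiberwise Postnikov tower. As $M$ is simply connected, each layer is constant, say $q^*\Sigma^n A$ with $A$ discrete. We have $\Hom(E', q^*\Sigma^n A) = \Hom(q_!E', \Sigma^n A)$. By Proposition \ref{prop:atiyah}, the hypothesis says that $q_!E' = 0$, respectively $\bbZ \wedge q_!E' = 0$. So these spectra vanish.
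\end{proof}
\end{lemma}

\begin{lemma}\label{lem:psi}
If $M$ is simply connected, then $\Psi_M \colon \Mod_{\bbD M} \to \cS_{/M}$ preserves bounded below objects.
\begin{proof}
Let $V$ be connective. The fiber of $\Psi_M V$ is $\Hom_{\bbD M}(\Gamma_M x_!\bbS, V)$, and $\Gamma_M x_!\bbS$ has underlying spectrum $S^{-d}$. The cofiber of $\bbS \to \bbD M$ is the dual of the reduced suspension spectrum $\Sigma^\infty M$. The bar resolution therefore presents $(\Psi_M V)_x$ as the limit of a tower with layers
\begin{equation*}
\Sigma^d V \wedge (\Sigma^{-1}\Sigma^\infty M)^{\wedge s}, \qquad s \geq 0.
\end{equation*}
The $s$th layer is $(d+s)$-connective, so the limit is bounded below.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Suppose $M$ is simply connected. Bounded below objects are $M$-complete by Lemma \ref{lem:postnikov}, which gives full faithfulness. Essential surjectivity follows from Lemma \ref{lem:psi} and $\Gamma_M\Psi_M \simeq \id$.

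Now suppose $1 \neq g \in \pi_1 M$, and let $w = \pm 1$ be its orientation character. The element $\xi = 2 - wg$ of $\bbZ[\pi_1 M] = \pi_0\End(x_!\bbS)$ acts on $\Gamma_M x_!\bbS \simeq S^{-d}$ with degree one. If it were a unit, it would be a unit of $\bbZ[\langle g \rangle]$. This is impossible if $g$ has infinite order. If $g$ has order $n$, multiplication by $\xi$ on $\bbZ[\langle g \rangle]$ has determinant $2^n - w^n > 1$. So the cofiber of $\xi$ is a nonzero bounded below object which $\Gamma_M$ annihilates.
\end{proof}

For the rest of the paper $M$ is simply connected. Suppose $k$ is a field, and put $R = \End(k_M) = C^*(M;k)$. This is an $E_\infty$-ring, and $j_M \colon \Mod_R \to \cS^k_{/M}$ is symmetric monoidal. Hence $\cS^k_{/M}$ is $R$-linear.

Since $\Mod_R$ is generated by its unit, every localizing subcategory of $\cS^k_{/M}$ is stable under the action. For the same reason, colimit-preserving right adjoints of $R$-linear functors are $R$-linear. In particular $\Gamma_M$ is $R$-linear, and for every brane $N$ so are $Q_N$ and $\id \to Q_N$.

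Write $\epsilon \colon R \to \kappa$ for the augmentation given by $x$, so that $\kappa$ is $k$ regarded as an $R$-algebra. Let $\iota \colon I \to R$ be the fiber of $\epsilon$.

\begin{lemma}\label{lem:residue}
Let $k$ be a field.
\begin{enumerate}
\item We have $\Gamma_M(\Sigma^d x_!k) \simeq \kappa$ and $R \in \thick(\kappa)$.
\item The tensor power $\iota^{\otimes n} \colon I^{\otimes_R n} \to R$ is null for large $n$.
\item If $W \in \cS^k_{/M}$ is nonzero and $\pi_* W_x$ is finite-dimensional, then $\loc(W) = \loc(k_M)$.
\end{enumerate}
\begin{proof}
The projection formula gives equivalences, natural in $V \in \Mod_R$,
\begin{equation*}
V \otimes_R \Gamma_M(\Sigma^d x_!k) \simeq \Gamma_M(\Sigma^d x_! x^* j_M V) \simeq x^* j_M V \simeq V \otimes_R \kappa.
\end{equation*}
This identifies $\Gamma_M(\Sigma^d x_!k)$. Applying $\Gamma_M$ to $k_M \in \thick(x_!k)$ completes (1).

Part (2) is a standard argument in descent theory \cite[\S3]{mat16}. The modules $V$ for which some $\iota^{\otimes n} \otimes_R V$ is null form a thick subcategory. It contains $\kappa$, because $\kappa \to \kappa \otimes_R \kappa$ splits. So it contains $R$.

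In (3), the Postnikov tower shows that $W \in \thick(k_M)$. Hence $W = j_M V$ for some $V$. The module $V \otimes_R \kappa \simeq W_x$ lies in $\loc(V)$ and is a nonzero sum of shifts of $\kappa$. Therefore $\loc(V)$ contains $\kappa$, and by (1) it contains $R$.
\end{proof}
\end{lemma}

\section{The Closed-Open Map}

Let $k$ be a field. Choose a generator $c \colon k_M \to \Sigma^d x_!k$ of $\pi_0\Gamma_M(\Sigma^d x_!k) \cong k$. Composing with the counit gives $u \colon k_M \to \Sigma^d k_M$. Under $q_* \simeq \Sigma^{-d}q_!$, the class $u$ is a generator of $H_0(M;k)$.

The transformation $u \otimes (-) \colon \id \to \Sigma^d \id$ is nonzero, since its value on $k_M$ is $u$. It therefore spans $\pi_{-d}\End(\id) \cong H_0(LM;k) \cong k$. Up to a scalar it is the class of a point.

\begin{prop}\label{prop:point}
If $N$ is not $k$-Koszul, then $\varphi_N$ annihilates the class of a point.
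\begin{proof}
Let $J$ be the endofunctor $\Sigma^d x_!k \otimes (-)$, and let $\gamma = c \otimes (-) \colon \id \to J$. The class of a point factors through $\gamma$. By \eqref{eq:rho} for $\rho_N$, it suffices to factor $\gamma$ through $\id \to Q_N$.

We first transfer this problem to $R$-modules. Suppose $\rho_M T_W = 0$. Then $\Gamma_M T_W(k_M) = 0$, so $q_!W = 0$ by \eqref{eq:kernels}. The kernel of $J$ is $\Sigma^d (x,x)_!k$, which is bounded below. Lemma \ref{lem:postnikov} for $M \times M$ now gives $\Hom(T_W,J) = 0$. By \eqref{eq:rho} for $\rho_M$, the map
\begin{equation*}
\Hom(T,J) \to \Hom(\rho_M T, \rho_M J)
\end{equation*}
is an equivalence for every $T$. So it is enough to factor $\rho_M\gamma$ through $\rho_M(\id \to Q_N)$.

These two transformations are $R$-linear, so each is given by tensoring with its value on $R$. By Lemma \ref{lem:residue}(1), the first value is $\epsilon \colon R \to \kappa$, up to a nonzero scalar. The second is the unit $\eta \colon R \to R'$ of the $R$-algebra
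\begin{equation*}
R' = \Gamma_M Q_N k_M \simeq \End(Q_N k_M).
\end{equation*}
By Lemma \ref{lem:koszul}, $R' \neq 0$. We must extend $\epsilon$ to a map of $R$-modules $R' \to \kappa$.

We claim that $\kappa \otimes_R \eta \colon \kappa \to \kappa \otimes_R R'$ is nonzero. Otherwise $\eta$ lifts to a map $R \to I \otimes_R R'$. Take the $n$th tensor power of this lift and multiply the factors $R'$ together. This factors $\eta$ through
\begin{equation*}
\iota^{\otimes n} \otimes_R R' \colon I^{\otimes_R n} \otimes_R R' \to R'.
\end{equation*}
By Lemma \ref{lem:residue}(2), $\eta$ is then null. So $R' = 0$, a contradiction.

Since $\kappa$ is a field, $\kappa \otimes_R \eta$ has a $\kappa$-linear retraction. Its adjoint $R' \to \kappa$ is the required extension.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Under (1), every $N$-acyclic object of $\cS^k_{/M}$ is $M$-acyclic. By Lemma \ref{lem:postnikov} bounded below objects are then $N$-complete, which gives (2). Condition (3) is full faithfulness on the object $x_!k$, so it follows from (2). It also says that $x_!k$ is $N$-complete. In that case $\Hom(Q_N,\id) = 0$ by \eqref{eq:nat}, and (4) follows from \eqref{eq:rho}. Clearly (4) implies (5), and (5) implies (1) by Proposition \ref{prop:point}.

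Suppose the conditions hold for every field, so that $N$ is $\bbZ$-Koszul. If $E' \in \cS_{/M}$ is $N$-acyclic, then so is $\bbZ \wedge E'$, and hence $\bbZ \wedge \Gamma_M E' = 0$. By Lemma \ref{lem:postnikov}, every object of $\cS^+_{/M}$ is $N$-complete. So $\Gamma_N$ is fully faithful on $\cS^+_{/M}$.

Conversely, full faithfulness on $\cS^+_{/M}$ implies that $k_M$, regarded as a parametrized spectrum, is $N$-complete for each field $k$. Thus
\begin{equation*}
0 = \Hom_\bbS(Q_N\bbS_M, k_M) \simeq \Hom_k(q_! Q_N k_M, k).
\end{equation*}
Hence $\Gamma_M Q_N k_M = 0$, and $N$ is $k$-Koszul by Lemma \ref{lem:koszul}.

Finally, put $A = \Sigma^\infty_+ \Omega M$. The bimodule $F_N^{-TN}$ is the $A$-linear dual of a compact module with endomorphism ring $B_N$, so $B_N$ is the centralizer of $A$ on it. If $\Gamma_N$ is fully faithful, then $A$ is also the centralizer of $B_N$. By \cite[Theorem E]{bm18}, a bimodule with this double centralizer property induces an equivalence of $E_2$-rings $THH^*(A) \simeq THH^*(B_N)$.
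\end{proof}

\section{Elliptic Manifolds}

Ellipticity enters through the following Nakayama lemma for kernels. It will supply both full faithfulness and essential surjectivity.

\begin{prop}\label{prop:nakayama}
Let $k$ be a prime field and let $M$ be $k$-elliptic. Let $\Phi$ be a colimit-preserving functor from $\cS^k_{/M \times M}$ to spectra such that $\Phi(\Delta_! k_M)$ is bounded below. Then $\Phi(\Delta_! k_M) = 0$ if and only if $\Phi(k_{M \times M}) = 0$.
\begin{proof}
Suppose first that $k = \bbF_p$, and put $W_0 = \Delta_! k_M$. The homotopy of the fiber of $W_0$ is the bimodule $H = H_*(\Omega M;k)$. An element $\zeta \in \pi_*\End(W_0)$ acts on it as multiplication by $\zeta(1)$.

The map $\zeta \mapsto \zeta(1)$ restricts a section of $\Delta^*\Delta_!k_M$ to the basepoint. It is thus the edge homomorphism of the multiplicative spectral sequence
\begin{equation*}
H^{-s}(M;k) \otimes H_t(\Omega M;k) \Rightarrow H_{s+t+d}(LM;k)
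\end{equation*}
of \cite{cjy04}. This spectral sequence has finitely many columns, and every differential annihilates the $p$th power of a central class of even degree. Hence every central element of $H$ has a power of the form $\zeta(1)$, as observed in \cite[2.3]{jm14}.

Replace the elements $z_i$ of Theorem \ref{thm:fht}(1) by suitable powers. We may then assume $z_i = \zeta_i(1)$ with $\zeta_i$ of positive even degree $n_i$. The algebra $H$ is still finitely generated and free over $k[z_1,\dots,z_r]$.

Since $W_0$ is the unit for composition of kernels, each $\zeta_i$ acts naturally on all kernels. Define $W_i$ by the cofiber sequences
\begin{equation*}
\Sigma^{n_i} W_{i-1} \xrightarrow{\ \zeta_i\ } W_{i-1} \to W_i, \qquad 1 \leq i \leq r.
\end{equation*}
The $z_i$ form a regular sequence on $H$, so inductively the fiber of $W_i$ has homotopy $H/(z_1,\dots,z_i)$. Each $\Phi(W_i)$ is bounded below. A self-map of positive degree on a nonzero bounded below spectrum is never an equivalence, so $\Phi(W_i) = 0$ if and only if $\Phi(W_{i-1}) = 0$. Lemma \ref{lem:residue}(3) for $M \times M$ gives $\loc(W_r) = \loc(k_{M \times M})$, which finishes this case.

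Now suppose $k = \bbQ$. By Theorem \ref{thm:fht}(2), the rationalization of $M$ has a finite Postnikov tower $X_m \to \dots \to X_1 = *$. Each $X_i \to X_{i-1}$ is principal, with simply connected fiber $Z_i = K(\pi_i M \otimes \bbQ, i)$.

Put $Y_i = M \times_{X_i} M$, with projection $g_i \colon Y_i \to M \times M$, and let $V_i = g_{i!}\bbQ_{Y_i}$. Then $V_1 = \bbQ_{M \times M}$. Also $V_m \simeq \Delta_!\bbQ_M$, because $\Omega M \to \Omega X_m$ is a rational equivalence. Principality gives $X_i \times_{X_{i-1}} X_i \simeq X_i \times Z_i$, with the diagonal corresponding to $X_i \times *$. So $Y_i$ is the homotopy fiber of a map $\delta \colon Y_{i-1} \to Z_i$.

The colimit-preserving functor $\Phi \circ (g_{i-1})_! \circ \delta^*$ sends $x_!\bbQ$ to $\Phi(V_i)$, and sends $\bbQ_{Z_i}$ to $\Phi(V_{i-1})$. Choose a CW structure on $Z_i$ with one vertex and no $1$-cells. It builds the cofiber of $\Phi(V_i) \to \Phi(V_{i-1})$ from copies of $\Sigma^s\Phi(V_i)$ with $s \geq 2$. Hence if $\Phi(V_i)$ is $n$-connective, so is $\Phi(V_{i-1})$, and the two have the same $\pi_n$. Descending induction on $i$ completes the proof.
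\end{proof}
\end{prop}

\begin{cor}\label{cor:elliptic}
If $k$ is a field and $M$ is $k$-elliptic, then every brane $f \colon N \to M$ is $k$-Koszul.
\begin{proof}
We may take $k$ prime. Let $\Phi(W) = (Q_N T_W f_!k_N)_x$. By \eqref{eq:kernels},
\begin{equation*}
\Phi(\Delta_!k_M) = 0, \qquad \Phi(k_{M \times M}) \simeq (Q_N k_M)_x \otimes C_*(N;k).
\end{equation*}
Since $N$ is nonempty, Proposition \ref{prop:nakayama} gives $Q_N k_M = 0$.
\end{proof}
\end{cor}

\subsection{Relation to Previous Work}
On the other side of Koszul duality, the $k$-Koszul condition says that $C^*(N;k)$ finitely builds $C^*(M;k)$. In the language of \cite{dgi06}, it is a proxy-small $C^*(M;k)$-module. Stated this way, Corollary \ref{cor:elliptic} is close to known results. Briggs, Iyengar and Stevenson note that rationally elliptic spaces have proxy-small diagonal \cite[7.10]{bis24}. Polynomial growth is related to complete intersection conditions defined by iterated cofibers in \cite{ghs09} over $\bbQ$, and in \cite{bgs13} over $\bbF_p$. The chains of kernels above are constructions of that kind.

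The converse in the next section assumes nothing about the way in which the diagonal builds the constant object, and we know of no earlier proof of it. Its counterparts for commutative rings are theorems of Pollitz \cite{pol18} and of Briggs, Iyengar, Letz and Pollitz \cite{bilp20}. Our argument uses the Hopf algebra structure of loop space homology in place of commutative algebra.

\section{The Diagonal}\label{sec:diagonal}

In this section $k$ is a field. Hopf algebras are connected, graded, cocommutative and of finite type. Modules are graded left modules, elements are homogeneous, and a subscript $+$ denotes the augmentation ideal.

\subsection{An Obstruction}

\begin{defn}
Let $C$ be a Hopf algebra. An element of a $C$-module is \emph{invariant} if $C_+$ annihilates it. A $C$-module is \emph{semi-artinian} if each of its nonzero quotients contains a nonzero invariant.
\end{defn}

Equivalently, the module has an exhaustive well-ordered ascending filtration with trivial factors. It follows that semi-artinian modules are closed under submodules, quotients, extensions, sums and tensor products.

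\begin{prop}\label{prop:obstruction}
Let $f \colon N \to X$ be a brane with $N$ and $X$ simply connected. Suppose that $C = H_*(\Omega N;k)$ injects into $G = H_*(\Omega X;k)$. Let $D$ be a sub Hopf algebra of $G$ containing $C$, such that:
\begin{enumerate}
\item[(a)] the $C$-module $D \otimes_C k$ is semi-artinian, and
\item[(b)] $G \otimes_D k$ has no nonzero $C$-invariant of positive degree.
\end{enumerate}
If $N$ is $k$-Koszul, then $D = G$.
\begin{proof}
Let $\sA$ be the full subcategory of $G$-modules of the form $G \otimes_D V$, where $V$ is a bounded below $D$-module which is semi-artinian over $C$. We first show that $\sA$ is closed under kernels and cokernels.

Let $V, V'$ be two such $D$-modules. The right $D$-module $G/D$ is free, and $(G \otimes_D V')/V' \cong (G/D) \otimes_D V'$. Filter this quotient using the submodules $V'_{\geq n}$. The filtration is finite in each degree, and its factors are sums of shifts of
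\begin{equation*}
(G/D) \otimes_D k \cong (G \otimes_D k)_{>0}.
\end{equation*}
By (b), the quotient has no nonzero $C$-invariants. It therefore receives no nonzero map from $V$.

Thus every $D$-map $V \to G \otimes_D V'$ lands in $V'$. Equivalently, every $G$-map $G \otimes_D V \to G \otimes_D V'$ is induced from a map $V \to V'$. Induction is exact, so the kernel and cokernel lie in $\sA$.

The fiber of $P = f_!k_N$ has homotopy $G \otimes_C k$, because $G$ is free over $C$. This module lies in $\sA$ by (a). Suppose $k_X \in \thick(P)$. Then some object $k_X \oplus E$ lies in the triangulated subcategory generated by $P$. So does $k_X \oplus \Sigma k_X$, being the cofiber of $0 \oplus \id_E$. Hence $k_X \oplus \Sigma k_X$ has a finite filtration whose layers are shifts of $P$.

Consider the resulting spectral sequence of $G$-modules for the homotopy of the fiber. Each column of the first page lies in $\sA$. By the first part of the proof, the same holds on every later page. The abutment is $k \oplus \Sigma k$, with trivial action. So $\sA$ contains a nonzero module $G \otimes_D V$ on which $G_+$ acts by zero. As $V$ is bounded below, it surjects onto a shift of $k$. Then $G_+$ acts by zero on $G \otimes_D k$, which forces $D = G$.
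\end{proof}
\end{prop}

We will verify condition (b) with the help of an elementary observation.

\begin{lemma}\label{lem:tensor}
Let $V, V'$ be $C$-modules and $w \in V \otimes V'$ a nonzero invariant. Write the nonzero component of $w$ of least degree in $V'$ as $\sum v_i \otimes v'_i$, with the $v'_i$ linearly independent. Then each $v_i$ is invariant.
\begin{proof}
For $h \in C_+$, the component of $hw$ of that degree in $V'$ is $\sum hv_i \otimes v'_i$.
\end{proof}
\end{lemma}

\subsection{The Hypercenter}
Let $H = H_*(\Omega M;k)$. Each Hopf algebra acts on itself by the adjoint action. The product and coproduct are equivariant for this action, and the invariants are the graded central elements.

\begin{const}\label{const:center}
Put $H^{(0)} = H$. Suppose a quotient Hopf algebra $H^{(i)}$ has been defined and has a nonzero central element of positive degree. Choose such an element $z_i$ of least degree. Its reduced coproduct is an invariant of $H^{(i)}_+ \otimes H^{(i)}_+$, which vanishes by Lemma \ref{lem:tensor} and minimality. So $z_i$ is primitive.

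It generates a central sub Hopf algebra $C_i$, of the form $k[z_i]$ or $k[z_i]/(z_i^h)$ with $h \geq 2$. Put $H^{(i+1)} = H^{(i)}/\!/C_i$. Let $K_i \subseteq H$ be the normal sub Hopf algebra with $H/\!/K_i = H^{(i)}$, so that $K_{i+1}/\!/K_i \cong C_i$.
\end{const}

The next lemma is a version of the depth arguments of \cite{fhlt89, fht91}.

\begin{lemma}\label{lem:stop}
Construction \ref{const:center} stops after finitely many steps.
\begin{proof}
Suppose not. Write $(-)^\vee$ for the graded dual. We claim that $\Tor^H_s(H^{(i)}, H^\vee)$ vanishes except for one value $s = s_i$, and that there it is the $H^{(i)}$-module $(H^{(i)})^\vee$, shifted in internal degree by an integer $t_i$.

This holds for $i = 0$. For the inductive step we compute $\Tor^{H^{(i)}}(H^{(i+1)}, (H^{(i)})^\vee)$, using that $H^{(i)}$ is free over $C_i$.
\begin{itemize}
\item If $C_i$ is polynomial, resolve $H^{(i+1)}$ by multiplication by $z_i$. On $(H^{(i)})^\vee$ this map is onto, with kernel $(H^{(i+1)})^\vee$. The claim follows, with $s_{i+1} = s_i + 1$.
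\item If $C_i$ is truncated at height $h$, use the periodic resolution with maps $z_i$ and $z_i^{h-1}$. Only $\Tor_0$ survives. It is dual to $z_i^{h-1}H^{(i)}$, which is a shift of $H^{(i+1)}$. The claim follows, with $s_{i+1} = s_i$ and $t_{i+1} = t_i - (h-1)|z_i|$.
\end{itemize}
So either $s_i \to \infty$ or $t_i \to -\infty$. The module $(H^{(i)})^\vee$ lies in nonpositive degrees. Hence in each fixed bidegree $\Tor^H(H^{(i)}, H^\vee)$ vanishes for large $i$.

Putting $H^{(\infty)} = \colim H^{(i)}$, we obtain $\Tor^H(H^{(\infty)}, H^\vee) = 0$. Base change along $H^{(\infty)} \to k$ gives $\Tor^H(k,H^\vee) = 0$.

The fiber of $x_*k$ has homotopy $H^\vee$. The K\"unneth spectral sequence \cite[IV.4.1]{ekmm} therefore gives $q_!x_*k = 0$. But $q_!x_*k \simeq \Sigma^d q_*x_*k \simeq \Sigma^d k$, a contradiction.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:semi}
Each $K_i$ is semi-artinian under the adjoint action of $H$.
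\begin{proof}
We use induction, starting from $K_0 = k$. Lift $z_i$ to $z \in K_{i+1}$. The algebra $K_{i+1}$ is generated by $K_i$ and $z$, and agrees with $K_i$ in degrees below $|z|$. So the reduced coproduct $\bar\Delta z$ lies in $(K_i)_+ \otimes (K_i)_+$.

For $a \in H_+$ put $y = \ad(a)z$. Then
\begin{equation*}
\Delta y = y \otimes 1 + 1 \otimes y + \ad(a)\bar\Delta z.
\end{equation*}
The projection $\pi \colon H \to H^{(i)}$ annihilates $(K_i)_+$. It also annihilates $y$, since $z_i$ is central. Thus $(1 \otimes \pi)\Delta y = y \otimes 1$, and $y \in K_i$.

Consequently $K_i + kz$ is a semi-artinian submodule of $H$. The module $K_{i+1}$ is a quotient of its tensor algebra, and so is semi-artinian as well.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Products of $k$-elliptic manifolds are $k$-elliptic, so (1) implies (2) by Corollary \ref{cor:elliptic}. Conditions (3) and (4) are cases of (2).

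Assume (3). By Lemma \ref{lem:stop}, Construction \ref{const:center} ends with an algebra $H^{(m)} = H/\!/K_m$ which has no nonzero central element of positive degree. We apply Proposition \ref{prop:obstruction} with $G = H \otimes H$ and $C = \Delta(H)$. Let $D$ be the sub Hopf algebra generated by $C$ and $K_m \otimes 1$.

The $G$-module $G \otimes_C k$ is $H$, with $a \otimes b$ acting by $h \mapsto \pm ah\chi(b)$, where $\chi$ is the antipode. In particular $C$ acts by the adjoint action. The module $D \otimes_C k$ is the $D$-submodule generated by $1$, which is $K_m$. So (a) holds by Lemma \ref{lem:semi}. The module $G \otimes_D k$ is the quotient of $H$ by the two-sided ideal generated by $(K_m)_+$, which is $H^{(m)}$. So (b) holds.

We conclude that $D = G$, and hence $H^{(m)} = k$. As a graded vector space, $H$ is then $C_0 \otimes \dots \otimes C_{m-1}$. This has polynomial growth, which proves (1).

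Finally, let $k = \bbQ$ and suppose that $M$ is not $\bbQ$-elliptic. Take $\alpha \in \fg$ as in Theorem \ref{thm:fht}(2). After scaling, it is represented by a map $S^{|\alpha|+1} \to M$. On loop space homology this map is the inclusion of $C = \bbQ[\alpha]$ in $G = U\fg$.

Let $\fh \subset \fg$ consist of the elements annihilated by a power of $\ad\alpha$. It is a proper Lie subalgebra containing $\alpha$. Put $D = U\fh$. On $D \otimes_C \bbQ = D/D\alpha$, left multiplication by $\alpha$ agrees with $\ad\alpha$, which is locally nilpotent. So (a) holds.

The Poincar\'e-Birkhoff-Witt filtration of $G \otimes_D \bbQ$ is stable under $\alpha$. Its factors are the graded symmetric powers $\operatorname{Sym}^s(\fg/\fh)$. By construction $\fg/\fh$ has no nonzero $C$-invariants. For $s \geq 1$, Lemma \ref{lem:tensor} shows that the same is true of $(\fg/\fh)^{\otimes s}$, and hence of its submodule $\operatorname{Sym}^s(\fg/\fh)$. So (b) holds. Since $D \neq G$, the sphere is not $\bbQ$-Koszul. Thus (4) implies (1) for $\bbQ$, and by Lemma \ref{lem:koszul} for every field of characteristic zero.
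\end{proof}

\begin{ex}
The obstruction can be concentrated at one prime. Let $M$ be a simply connected closed $5$-manifold with $H_2(M;\bbZ) = (\bbZ/p)^2$, as constructed in \cite{sma62}. Over a field of characteristic other than $p$ it is a homology sphere, and so is elliptic over that field.

Over $\bbF_p$, its Adams-Hilton model is a tensor algebra on cycles $a_1, a_2$ of degree $1$, cycles $b_1, b_2$ of degree $2$, and a generator $e$ of degree $4$. The differential of $e$ has odd degree, so it lies in the ideal generated by $a_1$ and $a_2$. The free algebra on $b_1, b_2$ is therefore a retract, and $M$ is not $\bbF_p$-elliptic.

Hence the closed-open map of the diagonal in $M \times M$ annihilates the class of a point in characteristic $p$, and is an isomorphism in every other characteristic.
\end{ex}

\section{The Duality Theorem}

It remains to identify the essential image over the sphere spectrum. Given a bounded below $B_N$-module, we will correct an arbitrary preimage using the identity brane. Proposition \ref{prop:nakayama} then shows that the correction does not change the module.

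\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (3). By Theorems \ref{thm:criterion} and \ref{thm:field}, (3) implies (1).

Assume (1). Since $M^n$ is again elliptic, it suffices to treat a brane $N \to M$. The functor $\Gamma_N$ preserves bounded below objects because $N$ is a finite complex. By Corollary \ref{cor:elliptic} and Lemma \ref{lem:koszul}, $N$ is $\bbZ$-Koszul. By Theorem \ref{thm:criterion}, $\Gamma_N$ is fully faithful on $\cS^+_{/M}$.

Let $V \in \Mod^+_{B_N}$. Put $E = j_N V$, so that $\Gamma_N E \simeq V$, and put $Y = \Gamma_M E$. Since $\bbZ_M \in \thick(f_!\bbZ_N)$, the spectrum $\bbZ \wedge Y$ lies in $\thick(\bbZ \wedge V)$. It is therefore bounded below, and after a shift we may suppose it is connective.

Form the $\bbD M$-module
\begin{equation*}
\hat Y = \lim_n \, (Y \wedge \tau_{\leq n}\bbS).
\end{equation*}
The $n$th layer of this tower is $(\bbZ \wedge Y) \otimes_\bbZ \Sigma^n\pi_n\bbS$, which is $n$-connective. So $\hat Y$ is connective, and $\hat Y \to Y \wedge \tau_{\leq n}\bbS$ has $(n+1)$-connective fiber. The fiber of $Y \to Y \wedge \tau_{\leq n}\bbS$ becomes $(n+1)$-connective after smashing with $\bbZ$. Letting $n$ grow, we see that $Y \to \hat Y$ is an isomorphism on integral homology.

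By Lemma \ref{lem:psi}, $\hat E = \Psi_M\hat Y$ is bounded below. Let $E'$ be the cofiber of the map $E \to \hat E$ adjoint to $Y \to \hat Y$. Then $\bbZ \wedge \Gamma_M E' = 0$. Moreover $\Gamma_N E'$ is bounded below, being the cofiber of $V \to \Gamma_N\hat E$.

For a prime field $k$, consider the functor $\Phi(W) = \Gamma_N T_W(k \wedge E')$. By \eqref{eq:kernels},
\begin{equation*}
\Phi(\Delta_!k_M) \simeq k \wedge \Gamma_N E', \qquad \Phi(k_{M \times M}) \simeq \Gamma_N q^*q_!(k \wedge E') = 0.
\end{equation*}
The first spectrum is bounded below, so it vanishes by Proposition \ref{prop:nakayama}. As this holds for every prime field, $\bbZ \wedge \Gamma_N E' = 0$. The Hurewicz theorem now gives $\Gamma_N E' = 0$. Therefore $V \simeq \Gamma_N\hat E$, with $\hat E \in \cS^+_{/M}$.
\end{proof}

\begin{thebibliography}{AFOOO26}

\bibitem[Abo10]{abo10} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES \textbf{112} (2010).

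\bibitem[AFOOO26]{afooo} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem[ABG18]{abg18} M. Ando, A. J. Blumberg and D. Gepner, \emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. \textbf{22} (2018).

\bibitem[BGS13]{bgs13} D. J. Benson, J. P. C. Greenlees and S. Shamir, \emph{Complete intersections and mod $p$ cochains}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[BCT09]{bct09} A. J. Blumberg, R. L. Cohen and C. Teleman, \emph{Open-closed field theories, string topology, and Hochschild homology}, arXiv:0906.5198.

\bibitem[BM11]{bm11} A. J. Blumberg and M. A. Mandell, \emph{Derived Koszul duality and involutions in the algebraic $K$-theory of spaces}, J. Topol. \textbf{4} (2011).

\bibitem[BM18]{bm18} A. J. Blumberg and M. A. Mandell, \emph{$E_2$ structures and derived Koszul duality in string topology}, arXiv:1801.03549.

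\bibitem[BILP20]{bilp20} B. Briggs, S. B. Iyengar, J. C. Letz and J. Pollitz, \emph{Locally complete intersection maps and the proxy small property}, arXiv:2007.08562.

\bibitem[BIS24]{bis24} B. Briggs, S. B. Iyengar and G. Stevenson, \emph{Proxy-small objects present compactly generated categories}, arXiv:2411.07328.

\bibitem[CS99]{cs99} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem[CJ02]{cj02} R. L. Cohen and J. D. S. Jones, \emph{A homotopy theoretic realization of string topology}, Math. Ann. \textbf{324} (2002), 773--798.

\bibitem[CJY04]{cjy04} R. L. Cohen, J. D. S. Jones and J. Yan, \emph{The loop homology algebra of spheres and projective spaces}, Progr. Math. \textbf{215} (2004), 77--92.

\bibitem[DG02]{dg02} W. G. Dwyer and J. P. C. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002).

\bibitem[DGI06]{dgi06} W. G. Dwyer, J. P. C. Greenlees and S. Iyengar, \emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006).

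\bibitem[EKMM97]{ekmm} A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

\bibitem[FHLT89]{fhlt89} Y. F\'elix, S. Halperin, J.-M. Lemaire and J.-C. Thomas, \emph{Mod $p$ loop space homology}, Invent. Math. \textbf{95} (1989), 247--262.

\bibitem[FHT82]{fht82} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{The homotopy Lie algebra for finite complexes}, Publ. Math. IH\'ES \textbf{56} (1982), 179--202.

\bibitem[FHT91]{fht91} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Elliptic Hopf algebras}, J. London Math. Soc. (2) \textbf{43} (1991), 545--555.

\bibitem[FHT93]{fht93} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Elliptic spaces II}, Enseign. Math. \textbf{39} (1993), 25--32.

\bibitem[FHT01]{fht01} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

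\bibitem[GHS09]{ghs09} J. P. C. Greenlees, K. Hess and S. Shamir, \emph{Complete intersections and rational homotopy theory}, arXiv:0906.3247.

\bibitem[GS08]{gs08} K. Gruher and P. Salvatore, \emph{Generalized string topology operations}, Proc. London Math. Soc. \textbf{96} (2008).

\bibitem[JM14]{jm14} J. D. S. Jones and J. McCleary, \emph{String homology, and closed geodesics on manifolds which are elliptic spaces}, arXiv:1409.8643.

\bibitem[Mal11]{mal11} E. J. Malm, \emph{String topology and the based loop space}, arXiv:1103.6198.

\bibitem[Mat16]{mat16} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

\bibitem[MS06]{ms06} J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory}, Amer. Math. Soc., 2006.

\bibitem[MM65]{mm65} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

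\bibitem[Nee92]{nee92} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

\bibitem[Pol18]{pol18} J. Pollitz, \emph{The derived category of a locally complete intersection ring}, arXiv:1805.07627.

\bibitem[Roy13]{roy13} A. M. Royer, \emph{Generalized string topology and derived Koszul duality}, arXiv preprint, June 2013.

\bibitem[Sha13]{sha13} S. Shamir, \emph{On the string topology category of compact Lie groups}, arXiv:1301.2688.

\bibitem[Sma62]{sma62} S. Smale, \emph{On the structure of $5$-manifolds}, Ann. of Math. \textbf{75} (1962).

\end{thebibliography}

\end{document}
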